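\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}

\title[Cycles of fixed codimension]{Realisation of cycles of fixed codimension and harmonic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact growth rate of the multiplier in Steenrod's problem on realisation of cycles in every fixed codimension $q\geq 3$. In contrast with the factorial growth in unrestricted codimension, it is exponential in the dimension $n$ of the cycle. For $q=2m+1$ the logarithm of the multiplier is asymptotic to $\frac n2(1+\frac12+\dots+\frac1m)$, and the same is true in Thom's problem on realisation by submanifolds and in Serre's problem on cohomology classes induced from the sphere. For $q=2m$ the last term $\frac1m$ has to be replaced by $\frac1{m+1}$.
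\end{abstract}

\maketitle

\section{Introduction}

One of the sources of cobordism theory was Steenrod's question whether every integral homology class is the image of the fundamental class of a closed oriented smooth manifold. Thom \cite{Thom} showed that this is false in general, but becomes true after multiplication by a positive integer depending only on the dimension. The problem of estimating this multiplier has been studied since the work of Novikov \cite{Nov-62}.

Thom approached the question through the cycles in manifolds. Let $M^{n+q}$ be a closed oriented smooth manifold and $z\in H_n(M^{n+q},\Z)$ be a class of dimension $n\geq1$ and codimension $q$. There are three classical multipliers in this setting.

\begin{itemize}
\item The {\it Steenrod multiplier} $k_{St}(n,q)$ is the least $k\geq1$ such that for all $M^{n+q}$ and $z$ we have $kz=f_*[V^n]$ for some map $f$ of a closed oriented smooth manifold $V^n$.

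\item The {\it Thom multiplier} $k_{Th}(n,q)$ is defined in the same way, with $f$ required to be a smooth embedding.

\item For odd $q$, the {\it Serre multiplier} $k_{Se}(n,q)$ is the least $k\geq1$ such that for every finite polyhedron $X$ of dimension at most $n+q$ and every $u\in H^q(X,\Z)$ the class $ku$ is induced by a map $X\to S^q$.
\end{itemize}

Their existence is due to Thom \cite{Thom} and Serre \cite{Serre}. Taking the preimage of a regular value, we see that
\begin{equation}\label{three}
k_{St}(n,q)\leq k_{Th}(n,q)\leq k_{Se}(n,q).
\end{equation}
In codimensions $q=1,2$ all cycles are realised by submanifolds \cite{Thom}, so we assume that $q\geq3$.

If no restriction is imposed on the codimension, the growth of the Steenrod multiplier is known. The upper bound found in 1969 by Brumfiel and by Buchstaber \cite{B-1969} (see \cite{Roz} for the history) and the lower bound of Rozhdestvenskii \cite{Roz} both have logarithm asymptotic to $\frac12 n\ln n$. The lower bound, however, says nothing about a given codimension. To our knowledge, no upper bound better than $e^{cn\ln n}$ was available for any of the three multipliers in any codimension $q\geq3$.

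In this paper we determine the growth in fixed codimension. Introduce the sets
$$
J_{2m+1}=\{1,2,\dots,m\},\qquad J_{2m}=\{1,2,\dots,m-1\}\cup\{m+1\}.
$$

\begin{Theorem}\label{main}
For every $q\geq3$
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{\ln k_{St}(n,q)}{n}=\frac12\sum_{s\in J_q}\frac1s.
\end{equation}
For odd $q$ the same formula holds for $k_{Th}(n,q)$ and $k_{Se}(n,q)$.
\end{Theorem}

For $q=3,4,5,6,7$ the limit is $\frac12,\frac23,\frac34,\frac78,\frac{11}{12}$ respectively. Thus in odd codimension the growth rate does not change if we require the realising manifold to be embedded with trivial normal bundle.

Theorem \ref{main} follows from estimates at each prime $p$. We write $\nu_p$ for the $p$-adic valuation.

\begin{Theorem}\label{lower}
For every odd prime $p$
$$
\nu_p(k_{St}(n,q))\geq\#\{s\in J_q:\ 2ps<n\}.
$$
\end{Theorem}

Call a prime $p$ {\it large} if $n(q+2)\leq4(p-1)(p-2)$, and define
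\begin{equation}\label{ep}
N(n,q)=\prod_p p^{e_p},\qquad
e_p=\begin{cases}
\#\{s\in J_q:\ 2(p-1)s\leq n\},& p\text{ large},\\
(2q+3)\lceil\log_2(n+q+2)\rceil^{q+3},&\text{otherwise}.
\end{cases}
\end{equation}

\begin{Theorem}\label{upper}
The multiplier $k_{St}(n,q)$ divides $N(n,q)$. For odd $q$ we also have $k_{Se}(n,q)\leq N(n,q)$.
\end{Theorem}

In particular, the exponent of a given prime is bounded by a power of $\log n$. In unrestricted codimension the exponent of an odd prime grows linearly \cite{Roz}.

We do not find the exact values of the multipliers, and for the Thom multiplier in even codimension we obtain only the lower bound.

The paper is organised as follows. Section 2 collects the results that we need from complex cobordism and from the homotopy theory of spheres. In Section 3 we use the Chern-Dold character to construct non-realisable cycles of given codimension and prove Theorem \ref{lower}. Section 4 contains the logarithmic estimate, valid for all primes. In Section 5 we treat the large primes and prove Theorems \ref{upper} and \ref{main}. We end with some remarks on submanifolds of even codimension.

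\section{Complex bordisms and homotopy groups of spheres}

Let $U_*$ and $U^*$ denote complex bordism and cobordism, and let $\Omega=U_*(pt)$. We use the Chern-Dold character $ch_U$ and the Todd class $Td_U=1+\dots$, both with values in $H^*(\,\cdot\,,\Omega\otimes\Q)$, introduced by Buchstaber \cite{B-1970}. For a bordism class $\alpha\in U_*(Y)$ represented by $f:M\to Y$ and for $\omega\in H^*(Y,\Q)$ put
$$
\langle\omega,\alpha\rangle=(f^*\omega\cdot Td_U(TM),[M])\in\Omega\otimes\Q.
$$
This pairing is $\Omega$-linear and multiplicative with respect to direct products. If $\deg\omega=\dim M$, it is the usual evaluation. It defines a natural isomorphism
\begin{equation}\label{dold}
U_*(Y)\otimes\Q\cong H_*(Y,\Omega\otimes\Q).
\end{equation}
By the Riemann-Roch formula in complex cobordism (\cite{B-1970}, see also \cite[Section 2]{BV}), the Kronecker pairing of $c\in U^*(Y)$ with $\alpha$ is equal to $\langle ch_U(c),\alpha\rangle$.

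Fix an odd prime $p$. The subscript $(p)$ will denote localisation at $p$. Let $\eta$ be the hyperplane bundle on $\CP^\infty$, and put
$$
x=c_1(\eta)\in H^2(\CP^\infty,\Z),\qquad \mu=\frac{[\CP^{p-1}]}{p}\in\Omega\otimes\Q.
$$

\begin{Lemma}\label{basis}
There are classes $b_a\in U_{2a}(\CP^\infty)_{(p)}$, $a=1,p,2p-1$, whose only non-zero pairings with the powers $x^j$, $j\geq0$, are
$$
\langle x,b_1\rangle=1,\qquad \langle x,b_p\rangle=\mu,\qquad\langle x^p,b_p\rangle=1,
$$
$$
\langle x^p,b_{2p-1}\rangle=p\mu,\qquad\langle x^{2p-1},b_{2p-1}\rangle=1.
$$
\end{Lemma}

\begin{proof}
Over $\Omega_{(p)}$ the formal group of complex cobordism has a $p$-typical coordinate $t$ with logarithm
$$
g(t)=\sum_{i\geq0}\frac{[\CP^{p^i-1}]}{p^i}\,t^{p^i}=t+\mu t^p+O(t^{p^2}),
$$
see \cite{Quillen}. We have $x=g(ch_U(t))$. Let $b_a$ be the basis dual to the powers $t^a$. Then $\langle x^j,b_a\rangle$ is the coefficient of $t^a$ in $g(t)^j$. Since $2p-1<p^2$, the claim follows.
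\end{proof}

Now let $q=2m+1\geq3$. The groups $\pi_{q+i}(S^q)$, $i>0$, are finite \cite{Serre}. We need the following geometric form of the exponent theorem. For odd $p$ it is due to Cohen, Moore and Neisendorfer \cite{CMN,Nei-81}, with $p^m$ in place of $p^{2m}$. For $p=2$ it is the geometric version of a theorem of James, see \cite{Cohen,Nei-10}.

\begin{Theorem}[\cite{CMN,Nei-81,Cohen}]\label{exponent}
For every prime $p$ the $p^{2m}$-th power map of the loop space $\Omega^{q+1}S^q_{(p)}$ is null-homotopic.
\end{Theorem}

In low stems we use Toda's calculation.

\begin{Theorem}[Toda {\cite[Chapter 13]{Toda}}]\label{toda}
Let $p$ be odd and $0<i<2p(p-1)-2$. The $p$-component of $\pi_{q+i}(S^q)$ is either $0$ or $\Z/p$. It vanishes unless $i\equiv-1$ or $i\equiv-2$ modulo $2p-2$.
\end{Theorem}

Finally, we recall Cartan's results \cite{Cartan}. For any $q\geq2$ and odd $p$ the algebra $H^*(K(\Z,q),\Z/p)$ is generated by the images of the fundamental class $u$ under Steenrod operations. In degrees less than $q+2p(p-1)$ it is generated by
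\begin{equation}\label{gens}
u,\quad P^su,\quad\beta P^su,\qquad 1\leq s\leq q/2.
\end{equation}
For $1\leq s<p$ the stable operations $H^*(\,\cdot\,,\Z)\to H^{*+2s(p-1)+1}(\,\cdot\,,\Z_{(p)})$ form the group $\Z/p$ generated by $\tilde\beta P^s$, where $\tilde\beta$ is the integral Bockstein homomorphism.

\section{Chern-Dold character and non-realisable cycles}

In this section $p$ is an odd prime, $K=K(\Z,q)$ and $u\in H^q(K,\Z)$ is the fundamental class. As in \cite{B-1969}, the obstructions come from the denominators of the Chern character. The point is to produce these denominators on a closed manifold of the required dimension.

Note first that
\begin{equation}\label{mono}
k_{St}(n,q)\mid k_{St}(n+1,q),\qquad k_{St}(n,q)\mid k_{St}(n,q+1).
\end{equation}
Indeed, the realisable classes form a subgroup. A realisation of $kz\times[S^1]$ in $M\times S^1$ gives a realisation of $kz$ by taking a transversal slice, and a realisation of $kz\times[pt]$ gives one by projection.

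We call a homogeneous element $c\in\Omega\otimes\Q$ {\it pure} if there is a class $A\in U_*(K)_{(p)}$ such that
\begin{equation}\label{pure}
\langle u,A\rangle=c,\qquad\langle u^a,A\rangle=0\quad\text{for all }a\geq0,\ a\neq1.
\end{equation}
Pure elements remain pure after multiplication by homogeneous elements of $\Omega_{(p)}$, in particular by $p$ and by $p\mu$.

\begin{Lemma}\label{purelem}
The elements $\mu^j$ with $0\leq j<q/2$ are pure. If $q=2m\geq4$, then the elements $p\mu^j$ with $0\leq j\leq m+1$ are pure.
\end{Lemma}

\begin{proof}
Let $2j<q$ and let $\sigma$ generate $H^{q-2j}(S^{q-2j},\Z)$. Map $S^{q-2j}\times(\CP^\infty)^j$ to $K$ by the class $\sigma x_1\cdots x_j$, whose square is zero. By Lemma \ref{basis} the image of $[S^{q-2j}]\times b_p^{\times j}$ satisfies (\ref{pure}) with $c=\mu^j$.

For $q=2m$ this shows that $p\mu^j$ is pure when $j\leq m$. To treat $j=m+1$, map $(\CP^\infty)^m$ to $K$ by the class $x_1\cdots x_m$. Let $A'$ and $A''$ be the images of $b_p^{\times m}$ and $b_{2p-1}\times b_p^{\times(m-1)}$. Since $m\geq2$, their only non-zero pairings with powers of $u$ are
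$$
\langle u,A'\rangle=\mu^m,\qquad\langle u^p,A'\rangle=1,\qquad\langle u^p,A''\rangle=p\mu.
$$
Hence $A=(p\mu)A'-A''$ satisfies (\ref{pure}) with $c=p\mu^{m+1}$.
\end{proof}

\begin{prop}\label{manifold}
Let $s\geq1$, $\varepsilon\geq0$ and $n=2ps+1$. Suppose that $p^\varepsilon\mu^j$ is pure for $0\leq j\leq s$. Then there exist a closed stably complex manifold $M^{n+q}$, a class $v\in H^q(M,\Z)$ and a class $y\in K^{-1}(M)$ in complex $K$-theory such that $ch(y)$ has no components of degree less than $n$ and
$$
\nu_p\big((v\cdot ch(y),[M])\big)=\varepsilon-s.
$$
\end{prop}

\begin{proof}
Choose classes $A_j$ of dimension $q+2j(p-1)$ satisfying (\ref{pure}) with $c=p^\varepsilon\mu^j$. On $(\CP^\infty)^s$ consider the bordism classes and the virtual bundle
$$
B_j=b_1^{\times j}\times b_p^{\times(s-j)},\qquad \xi=(\eta_1-1)\otimes\dots\otimes(\eta_s-1).
$$
Write $ch_i(\xi)$ for the component of degree $2i$. By Lemma \ref{basis}
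$$
\sum_i\langle ch_i(\xi),B_j\rangle T^i=T^j\Big(\mu T+\frac{T^p}{p!}\Big)^{s-j}.
$$
Define
$$
\alpha=\sum_{j=0}^s(-1)^j\binom sj A_j\times B_j\in U_{q+2ps}(K\times(\CP^\infty)^s)_{(p)}.
$$
The binomial formula gives
$$
\sum_i\langle u\cdot ch_i(\xi),\alpha\rangle T^i=p^\varepsilon\Big(\frac{T^p}{p!}\Big)^s.
$$
Thus $\langle u^a ch_i(\xi),\alpha\rangle$ vanishes unless $(a,i)=(1,ps)$, in which case it is a rational number of valuation $\varepsilon-s$. Multiplying by an integer prime to $p$, we may assume that $\alpha$ is an integral bordism class.

Let $\tau$ generate $H^1(S^1,\Z)$. The suspension of $\xi$ is a class in $K^{-1}((\CP^\infty)^s\times S^1)$ with Chern character $ch(\xi)\tau$. Since $\xi$ has rank zero, this class is given by a map to the infinite special unitary group $SU$. Let
$$
\gamma\in U_{n+q}(K\times SU)
$$
be the image of $\alpha\times[S^1]$.

The ring $H^*(SU,\Q)$ is the exterior algebra on the components $w_i$, $\deg w_i=2i+1$, $i\geq1$, of the universal Chern character. The class $w_i$ pulls back to $ch_i(\xi)\tau$, and $\tau^2=0$. Therefore $\gamma$ pairs trivially with the ideal $I\subset H^*(K\times SU,\Q)$ generated by the $w_i$ with $i<ps$.

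Let $W$ be the homotopy fibre of the map
$$
(w_1,\dots,w_{ps-1}):SU\to\prod_{i=1}^{ps-1}K(\Q,2i+1).
$$
Then $H^*(K\times W,\Q)=H^*(K\times SU,\Q)/I$. By (\ref{dold}) the class $\gamma$ comes rationally from $K\times W$, so its image in the relative group $U_*(K\times SU,K\times W)$ is torsion. On the other hand, the fibre of $W\to SU$ is a product of spaces $K(\Q,2i)$, $i\geq1$, which are acyclic modulo every prime. Hence the relative homology groups, and with them the relative bordism groups, are rational vector spaces. It follows that $\gamma$ lifts to $U_{n+q}(K\times W)$.

Represent a lift by a map $M\to K\times W$, and let $v$ and $y$ be the classes induced from $K$ and $SU$. The components of $ch(y)$ of degree less than $n$ vanish by the definition of $W$, and $(v\cdot ch(y),[M])=\langle uw_{ps},\gamma\rangle$ has valuation $\varepsilon-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
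Take $M$, $v$, $y$ as in Proposition \ref{manifold}, and let $z\in H_{2ps+1}(M,\Z)$ be dual to $v$. Suppose that $kz=f_*[V]$.

For a virtual complex bundle $\zeta$ on a closed oriented manifold of dimension $2l$, the index of the twisted signature operator is the value of $ch(\zeta)\,(2^l+\dots)$ on the fundamental class, where the dots stand for terms of positive degree \cite{AS}. We apply this to the bundle on $V\times S^1$ defined by $f^*y$. Its Chern character is concentrated in the top degree, so
$$
k\,(v\cdot ch(y),[M])=\pm(ch(f^*y),[V])\in\Z[1/2].
$$
This shows that $\nu_p(k_{St}(2ps+1,q))\geq s-\varepsilon$.

Now let $n$ be arbitrary, and let $s$ be the largest element of $J_q$ with $2ps<n$; if there is none, there is nothing to prove. By Lemma \ref{purelem} we can take $\varepsilon=0$ if $s<q/2$, and $\varepsilon=1$ if $q=2m$, $s=m+1$. In both cases $s-\varepsilon$ is the number of elements of $J_q$ not exceeding $s$. It remains to use (\ref{mono}).
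\end{proof}

\section{Maps to odd spheres and the logarithmic estimate}

Let $q=2m+1\geq3$, $d=n+q$, and let $p$ be any prime. Denote by $j_p(n,q)$ the least $j\geq0$ such that, for every finite polyhedron $X$ of dimension at most $d$ and every $u\in H^q(X,\Z)$, the image of $p^ju$ in $H^q(X,\Z_{(p)})$ is induced by a map $X\to S^q_{(p)}$.

Serre's argument removes the obstructions one at a time, each at the cost of a new factor. We show that far fewer factors suffice.

\begin{Theorem}\label{polylog}
For every prime $p$
$$
j_p(n,q)\leq(2q+1)\lceil\log_2(n+q+1)\rceil^{q+2}.
$$
\end{Theorem}

Write $f_a$ for a self-map of $S^q$ of degree $a$, and also for its localisation. We first extend the exponent theorem to families of spheres without a base point.

\begin{Lemma}\label{free}
Let $\lambda=8p^{4m}$. For every $CW$-complex $X$ and every map $h:X\times S^{q+1}\to S^q_{(p)}$, the map $f_\lambda\circ h$ factors up to homotopy through the projection to $X$.
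\end{Lemma}

\begin{proof}
A map $S^q\times S^q\to S^q$ has {\it type} $(a,b)$ if its restrictions to the factors have degrees $a$ and $b$. Since $q$ is odd, Hopf's map $(x,y)\mapsto y-2(x\cdot y)x$ has type $(\pm2,-1)$. Composing it with self-maps of the factors, we obtain maps of all types $(2a,b)$.

The restriction to the diagonal of a based map of type $(2,2a)$ has degree $2a+2$. Passing to loop spaces, we see that $\Omega f_{2a+2}$ is homotopic to the pointwise product of $\Omega f_2$ and $\Omega f_{2a}$. By induction $\Omega f_{2a}$ is homotopic to the $a$-th power of $\Omega f_2$. Put $\ell=2p^{2m}$. By Theorem \ref{exponent},
\begin{equation}\label{null}
\Omega^{q+1}f_\ell\ \text{ is null-homotopic on }\ \Omega^{q+1}S^q_{(p)}.
\end{equation}

Choose maps $\delta$ and $\rho$ of types $(-2,2)$ and $(2\ell,1)$ respectively, and put
$$
G(x,y)=\rho\big(x,f_\ell(\delta(x,y))\big).
$$
The map $G$ has type $(0,2\ell)$, as does $(x,y)\mapsto f_{2\ell}(y)$. After a homotopy these two maps agree on $S^q\vee S^q$, and then they differ by an element of $\pi_{2q}(S^q)$. By (\ref{null}) the map $f_\ell$ kills the $p$-component of this group. Since $\lambda=2\ell^2$, after localisation we have a homotopy of maps of $(x,y)$
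$$
f_\lambda(y)\simeq f_\ell(G(x,y)).
$$

Define $h_0:X\times S^{q+1}\to S^q_{(p)}$ by $h_0(x,\theta)=h(x,*)$. Then
$$
f_\lambda h\simeq f_\ell\,\rho\big(h_0,f_\ell\,\delta(h_0,h)\big).
$$
The map $\delta$ has degree zero on the diagonal, so $\delta(h_0,h)$ is null-homotopic on $X\times*$. It is therefore homotopic to the adjoint of a map $X\to\Omega^{q+1}S^q_{(p)}$. By (\ref{null}) the map $f_\ell\,\delta(h_0,h)$ is null-homotopic. Thus $f_\lambda h\simeq f_\ell\,\rho(h_0,*)$, and the last map factors through $X$.
\end{proof}

Let $B=K(\Z_{(p)},q)$. Replace the fundamental class $S^q_{(p)}\to B$ by a Hurewicz fibration $\pi:E\to B$. Its fibres are $q$-connected. Choose self-maps $\varphi$ of $E$ and $\psi$ of $B$ of degree $\lambda$ with $\pi\varphi=\psi\pi$.

For $r\geq-1$ and $b\geq1$ consider the following property.

\medskip
\noindent $(T_{r,b})$\ {\it Let $X$ be a locally finite polyhedron of dimension at most $d$. For any maps $g:X\to B$ and $h:X\times S^r\to E$ with $\pi h=g\circ pr_X$, the map $\varphi^bh$ has an extension $H:X\times D^{r+1}\to E$ with $\pi H=\psi^bg\circ pr_X$.}
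\medskip

We call such extensions {\it vertical}. Here $S^{-1}$ is empty and $D^0$ is a point, so $(T_{-1,b})$ says that $\psi^bg$ always lifts to $E$.

The next step halves the number of sets in an open cover repeatedly. The idea is related to the Schwarz genus \cite{Schwarz} and to the multiplicativity of category weight under composition \cite{Rudyak}.

\begin{Lemma}\label{halving}
Let $-1\leq r\leq q$ and $2^a\geq d+1$. Then $(T_{r+1,b})$ implies $(T_{r,ab})$.
\end{Lemma}

\begin{proof}
Let $g$ and $h$ be as in $(T_{r,ab})$. We prove by induction on $i=0,\dots,a$ that $X$ is covered by $2^{a-i}$ open sets, possibly empty, over each of which $\varphi^{ib}h$ has a vertical extension.

The vertical extensions of $h$ are the sections of a fibration over $X$. Its fibres are non-empty, because the fibres of $\pi$ are $q$-connected. For $0\leq c\leq d$ take the union of the open stars, in the barycentric subdivision, of the barycentres of the $c$-dimensional simplices. These $d+1$ open sets cover $X$ and have contractible components, so there is a section over each of them. This proves the case $i=0$.

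Suppose that $H$ and $H'$ are vertical extensions of $\varphi^{ib}h$ over open sets $O$ and $O'$. Over $O\cap O'$ they combine into a map $(O\cap O')\times S^{r+1}\to E$ covering $\psi^{ib}g$. The open set $O\cap O'$ is again a locally finite polyhedron of dimension at most $d$. By $(T_{r+1,b})$, the maps $\varphi^bH$ and $\varphi^bH'$ are joined over $O\cap O'$ by a homotopy $H_t$ consisting of vertical extensions of $\varphi^{(i+1)b}h$.

Choose a continuous function $\chi:O\cup O'\to[0,1]$ equal to $0$ near $O\setminus O'$ and to $1$ near $O'\setminus O$. Use $\varphi^bH$ over $O\setminus O'$, $\varphi^bH'$ over $O'\setminus O$, and $H_{\chi(x)}$ over $x\in O\cap O'$. This is a vertical extension of $\varphi^{(i+1)b}h$ over $O\cup O'$. Grouping the sets of the cover in pairs completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polylog}]
We first check $(T_{q+1,1})$. By Lemma \ref{free} the map $\varphi h$ has some extension $H$ over $X\times D^{q+2}$. Since
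$$
H^q(X\times D^{q+2},X\times S^{q+1};\Z_{(p)})=0,
$$
the maps $\pi H$ and $\psi g\circ pr_X$ are homotopic relative to $X\times S^{q+1}$. Lifting this homotopy, we make $H$ vertical.

Put $a=\lceil\log_2(d+1)\rceil$ and apply Lemma \ref{halving} for $r=q,q-1,\dots,-1$. We obtain $(T_{-1,b})$ with $b=a^{q+2}$, so $\lambda^bu$ is induced by a map to $S^q_{(p)}$. The factor of $\lambda^b$ prime to $p$ can be removed by a self-equivalence of $S^q_{(p)}$. Finally, $\nu_p(\lambda)\leq4m+3=2q+1$.
\end{proof}

\section{Large primes and the growth rate}

For large primes most of the obstruction groups vanish for reasons of degree.

\begin{prop}\label{large}
Let $q=2m+1\geq3$ and $n(q+1)\leq4(p-1)(p-2)$. Then
$$
j_p(n,q)\leq\min\Big(m,\Big\lfloor\frac{n}{2p-2}\Big\rfloor\Big).
$$
\end{prop}

\begin{proof}
The assumption implies that $p$ is odd and $n\leq(p-1)(p-2)$, so Theorem \ref{toda} and the description (\ref{gens}) apply in the range considered below.

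We lift the fundamental class of $K=K(\Z,q)$ through the Postnikov tower of $S^q_{(p)}$ up to the stem $n-1$. This is enough, since a complex of dimension $n+q$ meets no further obstructions. By Theorem \ref{toda} the obstructions lie in the groups
\begin{equation}\label{obs}
H^{q+c}(K,\Z/p),\qquad 0<c\leq n,\quad c\equiv0\text{ or }-1\pmod{2p-2},
\end{equation}
one for each such $c$. Multiplication by $p$ on $K$ induces zero on reduced mod $p$ cohomology, so each obstruction is removed by precomposing with this map. It remains to count the non-zero groups (\ref{obs}).

Consider a non-zero monomial of degree $q+c\leq q+n$ in the generators (\ref{gens}). Suppose that it has $w$ factors, of which $b$ contain $\beta$, and let $\sigma$ be the sum of the indices of its reduced powers. Then
$$
c=2\sigma(p-1)+R,\qquad R=(w-1)q+b.
$$
Since $u^2=0$, we have $w-1\leq\sigma$, and clearly $b\leq\sigma$. Hence
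$$
0\leq R\leq\sigma(q+1)\leq\frac{n(q+1)}{2p-2}\leq2p-4.
$$
The congruence in (\ref{obs}) now forces $R=0$. The monomial is therefore $P^\sigma u$, with $1\leq\sigma\leq m$ and $2\sigma(p-1)\leq n$.
\end{proof}

In even codimension one more obstruction vanishes. This accounts for the gap in the set $J_{2m}$.

\begin{prop}\label{even}
Let $q=2m\geq4$, let $p>m$ be prime and suppose that $n\leq2(m+1)(p-1)$. Then $\nu_p(k_{St}(n,q))\leq m-1$.
\end{prop}

\begin{proof}
Let $BP$ be the Brown-Peterson spectrum and $B_s$ its Postnikov section in degrees at most $2s(p-1)$. The homotopy groups of $BP$ lie in degrees divisible by $2p-2$, and $\pi_{2s(p-1)}BP=\Z_{(p)}$ for $s<p$. For $s\leq m$ the obstruction to lifting a map $H\Z\to B_{s-1}$ to $B_s$ is thus a multiple of $\tilde\beta P^s$, and is killed by $p$. Consequently there is a map $H\Z\to B_{m-1}$ of degree $p^{m-1}$, and the obstruction to lifting it to $B_m$ is a multiple of $\tilde\beta P^m$.

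Let $v\in H^{2m}(M^{n+q},\Z)$ be dual to $z$. The class $P^mv$ is the reduction of the integral class $v^p$, so $\tilde\beta P^mv=0$. Hence $p^{m-1}v$ lifts to $B_m^q(M)$. The remaining obstructions have degree greater than $q+2(m+1)(p-1)\geq\dim M$, so this class lifts to $BP^q(M)$. We now use the map $BP\to MU_{(p)}\to MSO_{(p)}$ and Poincar\'e duality in oriented cobordism. They show that $p^{m-1}z$ becomes realisable after multiplication by an integer prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $q$ be odd and put $k=\prod_pp^{j_p(n,q)}$. By Theorem \ref{polylog} and Proposition \ref{large}, this product is finite and divides $N(n,q)$.

Let $P$ be the Postnikov section of $S^q$ in degrees less than $n+q$. Let $P_p$ be the homotopy pullback of
$$
K(\Z,q)\longrightarrow K(\Z_{(p)},q)\longleftarrow P_{(p)}.
$$
The homotopy groups of $P$ above degree $q$ are finite. Comparing homotopy groups, we see that $P$ is the homotopy fibre product over $K(\Z,q)$ of finitely many of the spaces $P_p$. If $\dim X\leq n+q$, then the map $ku:X\to K(\Z,q)$ lifts to every $P_p$, hence to $P$, and hence to $S^q$. Therefore
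\begin{equation}\label{odd}
k_{Se}(n,q)\leq k,\qquad k_{St}(n,q)\mid k.
\end{equation}

Now let $q=2m$. By (\ref{mono}) and (\ref{odd}) we have $\nu_p(k_{St}(n,q))\leq j_p(n,q+1)$. If $p$ is not large, Theorem \ref{polylog} bounds this by $e_p$. If $p$ is large, Proposition \ref{large} bounds it by $\min(m,\lfloor n/(2p-2)\rfloor)$. This number is equal to $e_p$ unless
$$
2m(p-1)\leq n<2(m+1)(p-1).
$$
In the remaining case $e_p=m-1$. As $p$ is large, we have $m(q+2)\leq2(p-2)$, so $p>m$ and Proposition \ref{even} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vartheta(x)=\sum_{p\leq x}\ln p$ be the Chebyshev function, and fix $q$. Theorem \ref{lower} gives
$$
\ln k_{St}(n,q)\geq\sum_{s\in J_q}\vartheta\Big(\frac{n-1}{2s}\Big)-O(1).
$$
The primes that are not large satisfy $p=O(\sqrt n)$, so by (\ref{ep})
$$
\ln N(n,q)\leq\sum_{s\in J_q}\vartheta\Big(\frac n{2s}+1\Big)+O\big(\sqrt n\,(\ln n)^{q+3}\big).
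$$
Together with Theorem \ref{upper} this yields
\begin{equation}\label{cheb}
\ln k_{St}(n,q)=\sum_{s\in J_q}\vartheta\Big(\frac n{2s}\Big)+O\big(\sqrt n\,(\ln n)^{q+3}\big).
\end{equation}
For odd $q$, Theorem \ref{upper} and (\ref{three}) give the same formula for $k_{Th}$ and $k_{Se}$. The prime number theorem $\vartheta(x)\sim x$ completes the proof.
\end{proof}

\section{Discussion: submanifolds of even codimension}

For even $q\geq4$, formula (\ref{rate}) is a lower bound for the growth of the Thom multiplier. For immersions our results also give an exponential upper bound. Indeed, by Theorem \ref{upper} the class $k_{Se}(n,q+1)\,z\times[pt]$ is realised by a submanifold $V\subset M\times S^1$ with trivial normal bundle, with $k_{Se}(n,q+1)=e^{O(n)}$. For the projection $f:V\to M$ the bundles $f^*TM$ and $TV\oplus\mathbb R^q$ are stably isomorphic. They are in fact isomorphic, because their rank exceeds $\dim V$. By Hirsch's theorem \cite{Hirsch} the map $f$ is homotopic to an immersion.

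We do not know whether $k_{Th}(n,q)$ grows exponentially for even $q\geq4$. The sphere cannot serve as the target in this case, since the class dual to $z$ may have non-zero rational square, and we have no analogue of Lemma \ref{free} for the Thom space $MSO(q)$.

The exact exponents of the small primes also remain unknown. They are responsible for the error term in (\ref{cheb}), and we do not expect the power of the logarithm in Theorem \ref{polylog} to be optimal.

\end{document}
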